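\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algo}{Algorithm}

\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\tilde{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\DLap}{\mathrm{DLap}}

\title{A Short Proof for Differentially Private Gomory-Hu Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Gomory-Hu tree of a weighted $n$-vertex graph encodes a Min-$s$-$t$-Cut for every pair of vertices. Aamand et al.\ (NeurIPS 2025) showed that such a tree can be released with $\eps$-differential privacy, additive error $\tO(n/\eps)$, and running time $\tO(n^2)$. We give a short proof of their theorem, which also lowers the error from $O(n\log^8 n/\eps)$ to $O(n\log^3 n/\eps)$. The main observation is that adding noise to the edges at one vertex $s$, together with a few very rare random edges, allows us to release at once all the maximal minimum cuts between $s$ and a given set of vertices. These cuts are exact in the noisy graph, so classical uncrossing applies to them. The proof needs no private algorithm for Min-$s$-$t$-Cut or Minimum Isolating Cuts, and no composition theorem beyond the basic one.
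\end{abstract}

\section{Introduction}

Graphs built from personal data, such as who talks to whom or who drives where, are often studied through their small cuts. \emph{Differential privacy} (DP)~\cite{DMNS06} allows such a study to be published while limiting what it reveals about any one person. In the usual model for cut problems the vertex set is public, and two weighted graphs are \emph{neighboring} if they differ in the weight of a single pair of vertices, by at most $1$. An algorithm is $\eps$-DP, or \emph{pure} DP, if passing to a neighboring input changes the probability of any event by a factor of at most $e^\eps$.

Dalirrooyfard, Mitrovi\'c and Nevmyvaka~\cite{DMN23} showed how to release one Min-$s$-$t$-Cut with additive error $O(n/\eps)$, and proved that error $\Omega(n)$ is unavoidable. All cuts of a graph can be preserved with error $O(n^{3/2}/\eps)$~\cite{GRU12}. Between these two problems lies All-Pairs Min Cut (APMC), which asks for a Min-$s$-$t$-Cut for every pair. Gomory and Hu~\cite{GH61} proved that one weighted tree on the vertices, the GH-tree, stores all the answers: deleting a lightest edge of the $s$-$t$ path splits the vertices into a Min-$s$-$t$-Cut.

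Aamand, Chen, Dalirrooyfard, Mitrovi\'c, Nevmyvaka, Silwal and Xu~\cite{ACD25} proved that a whole GH-tree can be released with error $\tO(n/\eps)$. Theirs is the only proof we know of. It privatizes an algorithm of Li~\cite{Li21} one component at a time. Each component then returns approximate cuts, and most of the work goes into showing that the next component tolerates them. This suggests the following question.

\begin{question}
Can a private GH-tree be assembled from \emph{exact} minimum cuts of noisy graphs?
\end{question}

\subsection{Our Results}

We show that it can. For an edge $e$ of a tree $T$ on $V$, let $C_e$ be the vertex set of a component of $T-e$. Write $G(C)$ for the value of the cut $C$ in $G$, and $\lambda_G(s,t)$ for the Min-$s$-$t$-Cut value.

\begin{theorem}\label{thm:main}
Fix a constant $c\ge1$. For every $\eps>0$ there is an $\eps$-DP algorithm that takes an $n$-vertex graph $G$ with nonnegative weights and outputs a tree $T$ on its vertices, with edge weights $w_T$. With probability at least $1-n^{-c}$, for all $s\ne t$ and every lightest edge $e$ of the $s$-$t$ path in $T$, both $G(C_e)$ and $w_T(e)$ are within $O(n\log^3 n/\eps)$ of $\lambda_G(s,t)$. The algorithm runs in time $\tO(n^2)$.
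\end{theorem}

This is the main theorem of~\cite{ACD25} with five fewer logarithmic factors; see Table~\ref{tab}. The applications given there, to APMC, global Min Cut and minimum $k$-cut, are post-processing of the tree and carry over unchanged.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|c|c|c}
\textbf{Problem} & \textbf{Additive Error} & \textbf{DP} & \textbf{Output}\\ \hline
Min-$s$-$t$-Cut \cite{DMN23} & $O(n/\eps)$ and $\Omega(n)$ & Pure & Cut\\
All Cuts \cite{GRU12} & $O(n^{3/2}/\eps)$ & Pure & Synthetic graph\\
APMC values \cite{ACD26} & $\tO(\sqrt n/\eps)$ & Approximate & Values only\\
APMC \cite{ACD25} & $O(n\log^8 n/\eps)$ & Pure & GH-tree\\
\textbf{APMC (this paper)} & $O(n\log^3 n/\eps)$ & Pure & GH-tree
\end{tabular}
\caption{Error bounds for private cut problems. The dependence on $\delta$ is omitted for approximate DP.}\label{tab}
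\end{table}

\paragraph{What the Proof Uses.}
The privacy and error analysis needs only submodularity of cuts, the Laplace mechanism and basic composition. For the running time we call the non-private $\tO(n^2)$-time GH-tree algorithm of Abboud et al.~\cite{AKL22}, on which the time bound of~\cite{ACD25} also rests. That algorithm is Monte Carlo. As in~\cite{ACD25}, privacy is analyzed with its answers taken to be exact; Section~\ref{sec:runtime} says what happens without this convention.

\subsection{Other Related Work}

Adding noise to the edges at the terminals of a cut problem is the idea of~\cite{DMN23}. Chandra et al.~\cite{CDFZ24} developed it into the \emph{shifting mechanism}, in which a change of the input is absorbed by a small shift of the noise. Our main lemma is an argument of this type in which one noise vector protects many cuts. Building a GH-tree from single-source minimum cuts at a random pivot is due to Abboud, Krauthgamer and Trabelsi~\cite{AKT20}, and we combine subtrees as in~\cite{LP21,Li21}. From~\cite{ACD25} we keep the shape of the private recursion, including the noise on edges at a contracted vertex and on the final tree weights. The use of a per-vertex penalty to control the size of a cut also comes from there.

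Two recent results address nearby problems and do not imply Theorem~\ref{thm:main}. The algorithm of~\cite{ACD26} releases the APMC values but no cuts. The synthetic graphs of~\cite{EKK26} have near-linear additive error but also a multiplicative error, which dominates when the weights are large.

\section{Technical Overview}

The recursion picks a random pivot $s$, finds disjoint minimum cuts separating other vertices from $s$, and recurses inside each of them and on the remainder. In~\cite{ACD25} these cuts are found by sampling terminals at logarithmically many rates, running a private Minimum Isolating Cuts algorithm on each sample, and filtering the results with a threshold that depends on the rate. We replace all of this with one exact computation in a noisy graph.

\paragraph{Releasing Many Cuts at Once (Section~\ref{sec:parts}).}
Fix a set $R$ of vertices, and add a random weight $z_x\ge0$ to every edge $xs$. The smallest Min-$x$-$s$-Cuts for $x\in R$ form a laminar family, and we release only its maximal sets, called \emph{parts}. Each part is the minimum cut of some vertex, its \emph{hub}. Suppose that the weight of an edge $uv$ changes by $1$. Lowering $z_u$ by $1$ keeps $u$ in its part, and raising the noise at the hub by $2$ keeps other parts from absorbing that part. The same is done for $v$. Thus at most four noise coordinates move, however many parts there are.

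\paragraph{Obtaining Pure DP (Section~\ref{sec:parts}).}
The shift is impossible when $z_u=0$. This is unlikely, but pure DP does not allow us to ignore it. We therefore give every pair of vertices a tiny chance of receiving a heavy edge. A heavy edge from $u$ to its hub produces the same output as $z_u=0$ and is far more likely, so the bad case accounts for a negligible share of \emph{every} output. This resembles the known trick of purifying approximate DP with a rare random output~\cite{HC22,LWMW25}. We perturb the input instead, because there are exponentially many outputs.

\paragraph{Keeping the Recursion Shallow (Section~\ref{sec:step}).}
We want $R$ to consist of the vertices whose cuts contain few terminals. If we charge $\mu$ for each terminal on the side of $x$, the increase in the Min-$x$-$s$-Cut value measures the size of the cut. This increase has sensitivity $1$, so the Laplace mechanism suffices to choose $R$.

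\section{Preliminaries}

\subsection{Notation}

A graph $H$ assigns a nonnegative weight to each pair of distinct vertices of $V(H)$, with weight $0$ for non-edges. We write $H(S)$ for the total weight of the edges with exactly one end in $S$. An $x$-$y$ cut is a set that contains $x$ but not $y$, and $\lambda_H(x,y)$ is the least value of such a cut. Contracting a set replaces it with one vertex and sums parallel edges. Throughout, $n\ge2$ is the number of vertices of the input $G$. No graph below has more than $n$ vertices.

\subsection{Graph Cuts}

Cut values are invariant under complementation, and they are submodular:
\[
H(X\cup Y)+H(X\cap Y)\le H(X)+H(Y).
\]
Call a set $B$ \emph{anchored at} $b\in B$ if $H(S)\ge H(B)$ whenever $b\in S\subseteq B$. A Min-$b$-$s$-Cut is anchored at $b$, and its complement is anchored at $s$. Given a cut $X$, \emph{moving $B$ to the side of $b$} replaces $X$ with $X\cup B$ if $b\in X$, and with $X\setminus B$ otherwise.

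\begin{lemma}[Uncrossing~\cite{GH61}]\label{lem:uncross}
If $B$ is anchored at $b$, then moving $B$ to the side of $b$ never increases the value of a cut.
\end{lemma}
\begin{proof}
After complementing $X$ if necessary, $b\in X$. Then $H(X\cup B)\le H(X)+H(B)-H(X\cap B)\le H(X)$.
\end{proof}

Fix a vertex $s$. By submodularity, the intersection of two Min-$x$-$s$-Cuts is again one. Hence there is a Min-$x$-$s$-Cut $M_H(x)$ contained in all the others.

\begin{definition}[Parts and hubs]
Let $R\subseteq V(H)\setminus\{s\}$. The \emph{parts} of $(H,s,R)$ are the inclusion-maximal sets among $M_H(x)$, $x\in R$. The \emph{hub} of a part $B$ is the first $b\in R$, in a fixed order of the vertices, with $M_H(b)=B$.
\end{definition}

\begin{lemma}\label{lem:laminar}
(a) If $x\in M_H(y)$, then $M_H(x)\subseteq M_H(y)$.
(b) The parts are disjoint and cover $R$. No other family of disjoint sets of the form $M_H(x)$, $x\in R$, covers $R$.
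\end{lemma}
\begin{proof}
(a) Moving the complement of $M_H(y)$ to the side of $s$ turns $M_H(x)$ into $M_H(x)\cap M_H(y)$. This is a Min-$x$-$s$-Cut by Lemma~\ref{lem:uncross}, so it equals $M_H(x)$.

(b) The parts clearly cover $R$. If $M_H(x)$ and $M_H(y)$ are distinct parts, then (a) gives $x\notin M_H(y)$ and $y\notin M_H(x)$. Moving $M_H(y)$ to the side of $y$ shows that $M_H(x)\setminus M_H(y)$ is a Min-$x$-$s$-Cut, so the two parts are disjoint. For any family as in the statement, (a) puts each $M_H(x)$ with $x\in R$ inside a member. The members are disjoint, so they are exactly the maximal sets.
\end{proof}

The recursion builds trees on a set $U\subseteq V(H)$ of \emph{terminals}.

\begin{definition}[Accurate trees]
A \emph{tree for} $(H,U)$ is a tree $T$ on $U$ with a map $\pi:V(H)\to U$ that fixes $U$. For an edge $e$ of $T$, let $C_e$ be the preimage under $\pi$ of a component of $T-e$. The tree is \emph{$\Gamma$-accurate} for $H$ if $H(C_e)\le\lambda_H(a,b)+\Gamma$ for every edge $e=ab$.
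\end{definition}

\begin{fact}\label{fact:tree}
Let $T$ be $\Gamma$-accurate for $H$.
(a) For distinct $p,q\in U$, some edge $e$ of the $p$-$q$ path has $H(C_e)\le\lambda_H(p,q)+\Gamma$.
(b) If $|H(S)-H'(S)|\le\Delta$ for all $S$, then $T$ is $(\Gamma+2\Delta)$-accurate for $H'$.
\end{fact}
\begin{proof}
For (a), a Min-$p$-$q$-Cut separates the ends of some edge $ab$ of the path, so $\lambda_H(a,b)\le\lambda_H(p,q)$. For (b), each of $H(C_e)$ and $\lambda_H(a,b)$ changes by at most $\Delta$.
\end{proof}

\subsection{Differential Privacy}\label{sec:dp}

Basic composition says that privacy parameters add when algorithms are run in sequence, even adaptively; post-processing costs nothing~\cite{DR14}. The discrete Laplace distribution $\DLap(r)$ gives each integer $k$ probability proportional to $e^{-|k|/r}$, and its absolute value exceeds $t$ with probability at most $2e^{-t/r}$. If an integer vector changes by at most $\Delta$ in $\ell_1$ between neighbors, then adding independent $\DLap(\Delta/\alpha)$ noise to its coordinates is $\alpha$-DP~\cite{DMNS06,GRS12}.

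\paragraph{Integer Weights.}
It suffices to prove Theorem~\ref{thm:main} for integer weights and $\eps\le1$. In general, put $K=\lceil\eps n\rceil$, multiply the weights by $K$, and round down. Run the integer algorithm with parameter $\eps/K\le1$, and divide the tree weights by $K$. Neighboring inputs become at most $K$ unit steps apart, so the result is $\eps$-DP. The factor $K$ cancels in the error, and rounding moves each cut by at most $n^2/K\le n/\eps$ in the original units. From now on, weights are integers and neighbors differ by exactly $1$ in one edge.

\paragraph{Parameters.}
We fix a recursion depth $L$, a unit of privacy $\alpha$, a small probability $\theta$, and a noise scale $\mu$:
\[
L=\lceil10(c+4)\ln n\rceil,\qquad
\alpha=\frac{\eps}{20L},\qquad
\theta=\frac1{50Ln^{c+3}},\qquad
\mu=\Big\lceil\frac{8\ln(1/\theta)}{\alpha}\Big\rceil=O\Big(\frac{\log^2n}{\eps}\Big).
\]
All noise variables below are independent.

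\section{Private Single-Source Min Cuts}\label{sec:parts}

\begin{algo}[$\textsc{Parts}(H,s,R)$]\leavevmode
\begin{enumerate}
\item For each vertex $x$, draw $z_x\in\{0,1,2,\dots\}$ with $\Pr[z_x=t]$ proportional to $e^{-\alpha|t-2\mu|}$.
\item For each pair $xy$, draw $\eta_{xy}\in\{0,\mu,2\mu,\dots\}$ with $\Pr[\eta_{xy}=k\mu]=(1-\theta)\theta^k$.
\item Write $\omega=(z,\eta)$. Form $H^\omega$ from $H$ by adding $z_x$ to the edge $xs$ for each $x\ne s$, and adding $\eta_{xy}$ to each edge $xy$.
\item Return the set of parts of $(H^\omega,s,R)$.
\end{enumerate}
\end{algo}

\begin{theorem}\label{thm:parts}
For fixed $s$ and $R$, \textsc{Parts} is $7\alpha$-DP.
\end{theorem}

We need two lemmas. The first shows that a change to one edge can be absorbed by the edges at $s$.

\begin{lemma}[Shifting]\label{lem:shift}
Let $F$ be a graph, let $u\ne v$ be vertices, and let $\sigma=\pm1$. Obtain $F'$ by adding $\sigma$ to the edge $uv$ and then doing the following for each $x\in\{u,v\}\setminus\{s\}$:
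\begin{itemize}
\item if $x$ lies in a part of $(F,s,R)$, with hub $b_x$, subtract $1$ from $xs$ and add $2$ to $b_xs$;
\item otherwise, add $1$ to $xs$.
\end{itemize}
If $F'$ has nonnegative weights, then $(F',s,R)$ has the same parts and hubs as $(F,s,R)$.
\end{lemma}
\begin{proof}
Parts and hubs refer to $F$. For a set $S$ not containing $s$, let $D(S)=F'(S)-F(S)$. The edge $uv$ contributes $\sigma$ to $D(S)$ if $S$ separates $u$ from $v$. An endpoint $x\neq s$ contributes $2\cdot\mathbf 1[b_x\in S]-\mathbf 1[x\in S]$ if it lies in a part, and $\mathbf 1[x\in S]$ otherwise.

Fix a part $B$ with hub $b$, and consider $D(S)-D(B)$. The contribution of the edge $uv$ is at most $|\{u,v\}\cap(S\triangle B)|$ in absolute value. In each of the following cases the endpoints outweigh it. Endpoints that are not mentioned contribute $0$.
\begin{enumerate}
\item[(i)] If $b\in S\subseteq B$, each endpoint in $B\setminus S$ contributes $+1$. So $D(S)\ge D(B)$.
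\item[(ii)] If $B\subseteq S$ and $S$ splits no part, each endpoint in $S\setminus B$ contributes $+1$. So $D(S)\ge D(B)$.
\item[(iii)] If $S\subseteq B\setminus\{b\}$, each endpoint in $B$ contributes $-1$ or $-2$. So $D(S)\le D(B)$.
\end{enumerate}

\emph{Parts.} Since $B=M_F(b)$, we have $F(S)>F(B)$ whenever $b\in S\subsetneq B$. By (i), also $F'(S)>F'(B)$ for these $S$. In particular, every part is anchored at its hub in $F'$. Take any $b$-$s$ cut $X$, and move each part in turn to the side of its hub. The result is a $b$-$s$ cut $S$ as in (ii), so Lemma~\ref{lem:uncross} gives
\[
F'(X)\ge F'(S)=F(S)+D(S)\ge F(B)+D(B)=F'(B).
\]
Thus $B$ is a Min-$b$-$s$-Cut of $F'$, and the strict inequality above gives $B=M_{F'}(b)$. By Lemma~\ref{lem:laminar}(b), $F'$ has the same parts.

\emph{Hubs.} Let $x\in R\cap B$ come before $b$, and put $S=M_F(x)\ne B$. By Lemma~\ref{lem:laminar}(a), $S\subseteq B\setminus\{b\}$. As $B$ is an $x$-$s$ cut, $F(S)\le F(B)$, and then (iii) gives $F'(S)\le F'(B)$. Hence $M_{F'}(x)\ne B$, and $b$ remains the hub.
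\end{proof}

The second lemma shows that, whatever the output, there is almost always room to subtract $1$.

\begin{lemma}\label{lem:zero}
Let $E$ be the event that $\textsc{Parts}(H,s,R)$ returns a given family $\cB$, and let $x$ lie in a member of $\cB$. Then $\Pr[E\text{ and }z_x=0]\le\frac\alpha4\Pr[E]$.
\end{lemma}
\begin{proof}
Take $\omega\in E$ with $z_x=0$. Let $B$ be the part containing $x$, and let $b$ be its hub. For $t\in\{1,\dots,\mu\}$, obtain $\omega_t$ from $\omega$ by setting $z_x=t$ and, if $b\ne x$, adding $\mu$ to $\eta_{bx}$.

This raises the value of $B$ by exactly $t$. It raises every $b$-$s$ cut by at least $t$, since such a cut crosses the path $b,x,s$. The other parts keep their values, and no cut loses value. So each part is still the smallest minimum cut of its hub, and $\omega_t\in E$ by Lemma~\ref{lem:laminar}(b).

We have $\Pr[\omega_t]\ge\theta e^{\alpha t}\Pr[\omega]$. Moreover, $\omega_t$ and $b$ determine $(\omega,t)$, so each element of $E$ arises from at most $n$ pairs $(\omega,t)$. Summing over all pairs,
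\[
n\Pr[E]\ \ge\ \Pr[E\text{ and }z_x=0]\cdot\theta\sum_{t=1}^{\mu}e^{\alpha t}.
\]
Finally, $\theta\sum_{t=1}^{\mu}e^{\alpha t}\ge\theta(e^{\alpha\mu}-1)/\alpha\ge\theta(\theta^{-8}-1)/\alpha\ge4n/\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:parts}]
Let $H'$ be $H$ with $\sigma=\pm1$ added to $uv$. Fix an output $\cB$, and let $E$ and $E'$ be the sets of noise vectors that produce it on $H$ and $H'$. Let $E_1$ consist of those $\omega\in E$ in which $z_x\ge1$ for each $x\in\{u,v\}$ that lies in a member of $\cB$. By Lemma~\ref{lem:zero}, $\Pr[E_1]\ge(1-\alpha/2)\Pr[E]\ge e^{-\alpha}\Pr[E]$.

Given $\omega\in E_1$, apply Lemma~\ref{lem:shift} to $F=H^\omega$, making the two bulleted changes by altering $z$. The new vector $\omega'$ is nonnegative and $F'=(H')^{\omega'}$, so $\omega'\in E'$ and the hubs are unchanged. The map $\omega\mapsto\omega'$ is injective, because $\omega'$ determines the hubs and the hubs determine the shift. The shift has $\ell_1$ norm at most $6$, so $\Pr[\omega']\ge e^{-6\alpha}\Pr[\omega]$. Therefore $\Pr[E']\ge e^{-7\alpha}\Pr[E]$.
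\end{proof}

\section{Core Recursive Step}\label{sec:step}

The next algorithm splits an instance with $m=|U|\ge2$ terminals into subinstances.

\begin{algo}[$\textsc{Split}(H,U)$]\label{alg:split}\leavevmode
\begin{enumerate}
\item Choose $s\in U$ uniformly at random. For each vertex $x$, draw $\xi_x\sim\DLap(m/\alpha)$ and $\zeta_x\sim\DLap(1/\alpha)$.
\item Form $H^+$ from $H$ by adding $\mu$ to $xs$ for each $x\in U\setminus\{s\}$. Let $g(x)=\lambda_{H^+}(x,s)-\lambda_H(x,s)$ and
\[
R=\{x\in U\setminus\{s\}:\ g(x)+\xi_x\le\tfrac58\mu m\}.
\]
\item Let $\cB=\textsc{Parts}(H,s,R)$.
\item For each $B\in\cB$, form $H_B$ from $H$ by contracting $V(H)\setminus B$ to a vertex $o_B$. Then, for each $x\in B$, replace the weight $a$ of $xo_B$ with $\max\{0,a+\zeta_x\}$. Let $U_B=U\cap B$.
\item Form $H_0$ from $H$ by contracting each $B\in\cB$ to a vertex $y_B$. Let $U_0=U\setminus\bigcup_{B\in\cB}B$.
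\end{enumerate}
\end{algo}

The sets $U_B$ and $U_0$ partition $U$. They are nonempty, since $U_B$ contains the hub of $B$ and $U_0$ contains $s$.

\subsection{Correctness}

Call a run of \textsc{Split} \emph{quiet} if $\eta=0$ and every vertex $x$ has
\[
\mu\le z_x\le3\mu,\qquad|\xi_x|\le\mu m/8,\qquad|\zeta_x|\le\mu .
\]
This event is independent of $s$. The variable $z_x$ is $2\mu+\DLap(1/\alpha)$ conditioned on an event of probability at least $1/2$. Hence the three displayed conditions fail with probability at most $4\theta$, $2\theta$ and $2\theta$. A run therefore fails to be quiet with probability at most
\begin{equation}\label{eq:quiet}
8n\theta+\tbinom n2\theta\le5n^2\theta=\frac1{10Ln^{c+1}}.
\end{equation}

\begin{lemma}\label{lem:progress}
In expectation, \textsc{Split} sends at least a tenth of the $m(m-1)$ ordered pairs of distinct terminals to different subinstances.
\end{lemma}
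\begin{proof}
Condition on quiet noise. We first show that every part has at most $3m/4$ terminals. Let $x\in R$, and let $A$ be a Min-$x$-$s$-Cut of $H^+$. Then
\[
\mu|A\cap U|=\lambda_{H^+}(x,s)-H(A)\le g(x)\le\tfrac34\mu m .
\]
Put $S=M_{H^\omega}(x)$. Moving the complement of $A$ to the side of $s$ gives $H^+(S\cap A)\le H^+(S)$. The graph $H^\omega$ is $H^+$ with extra nonnegative weight on edges at $s$, so also $H^\omega(S\cap A)\le H^\omega(S)$. Hence $S\subseteq A$, which proves the claim.

Call $x\in U\setminus\{s\}$ \emph{small} if some Min-$x$-$s$-Cut of $H$ has at most $m/2$ terminals. Evaluating that cut in $H^+$ gives $g(x)\le\mu m/2$, so $x\in R$. Thus every small terminal lies in a part and is separated from at least $m/4$ terminals. For any two terminals, one side of a minimum cut between them has at most $m/2$ terminals, so one of them is small when the other is the pivot. As $s$ is uniform, the expected number of small terminals is at least $(m-1)/2$.

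The noise is quiet with probability at least $9/10$. The expected number of separated ordered pairs is thus at least $\frac9{10}\cdot\frac{m-1}2\cdot\frac m4\ge\frac{m(m-1)}{10}$.
\end{proof}

\subsection{Privacy}

The \emph{transcript} of \textsc{Split} consists of $s$, $R$, $\cB$, and the new weights of the edges $xo_B$.

\begin{lemma}\label{lem:splitprivacy}
The transcript is $10\alpha$-DP. Given the same transcript, neighboring graphs have identical subinstances except for one, in which the graphs are neighboring.
\end{lemma}
\begin{proof}
Increasing one weight by $1$ increases each of $\lambda_{H^+}(x,s)$ and $\lambda_H(x,s)$ by $0$ or $1$. So $g$ changes by at most $m$ in $\ell_1$, and $R$ costs $\alpha$. The family $\cB$ costs $7\alpha$ by Theorem~\ref{thm:parts}. A change to $uv$ affects the weight of $xo_B$ only for $x\in\{u,v\}$, so these weights cost $2\alpha$. Basic composition gives $10\alpha$.

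Given the transcript, $H_B$ depends only on the edges inside $B$, and $H_0$ depends only on the edges that are inside no part. So $uv$ affects exactly one subinstance, and it changes one edge there by $1$.
\end{proof}

\section{Final Algorithm}

\begin{algo}[$\textsc{Tree}(H,U,d)$]\label{alg:tree}\leavevmode
\begin{enumerate}
\item If $|U|=1$ or $d=0$, return a fixed tree for $(H,U)$, chosen without looking at the weights.
\item Run $\textsc{Split}(H,U)$. Let $(T_i,\pi_i)=\textsc{Tree}(H_i,U_i,d-1)$ for each $i\in\cB\cup\{0\}$.
\item \emph{Combine:} take the union of the trees $T_i$, and add an edge from $\pi_B(o_B)$ to $\pi_0(y_B)$ for each $B\in\cB$. Let $\pi$ agree with $\pi_B$ on each part $B$ and with $\pi_0$ elsewhere. Return this tree and $\pi$.
\end{enumerate}
\end{algo}

\begin{algo}[$\textsc{PrivateGHTree}(G,\eps)$]\label{alg:final}
Let $T$ be the tree returned by $\textsc{Tree}(G,V(G),L)$. Give each edge $e$ the weight $w_T(e)=\max\{0,\,G(C_e)+\DLap(2n/\eps)\}$, and return $(T,w_T)$.
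\end{algo}

The next three subsections prove Theorem~\ref{thm:main} for this algorithm.

\subsection{Correctness}

The parts are exact minimum cuts of $H^\omega$, and combining along exact cuts adds no error.

\begin{lemma}\label{lem:combine}
Let $F$ be a graph with terminals $U\ni s$. Let $\cB$ be a family of disjoint sets, each of which is a Min-$b$-$s$-Cut of $F$ for some $b\in U$. Define the contractions $F_B$ and $F_0$ as in Algorithm~\ref{alg:split}, but without noise. If each $T_i$ is $\Gamma$-accurate for $F_i$, then the combined tree is $\Gamma$-accurate for $F$.
\end{lemma}
\begin{proof}
Every contracted set is anchored in $F$, and the sets contracted in $F_i$ are disjoint and avoid $U_i$. By Lemma~\ref{lem:uncross}, any two terminals $p,q\in U_i$ have a minimum cut that splits none of these sets. Hence $\lambda_{F_i}(p,q)=\lambda_F(p,q)$. An edge of $T_i$ defines the same cut in the combined tree once the contractions are undone, so it remains accurate.

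Now consider a new edge $pq$, with $p=\pi_B(o_B)$ and $q=\pi_0(y_B)$. Its cut is $B$, of value $\ell=\lambda_F(b,s)$. If $p\ne b$, every edge of the $b$-$p$ path in $T_B$ defines a cut that separates $b$ from $o_B$, and hence from $s$. All these cuts have value at least $\ell$, so $\lambda_F(p,b)\ge\ell-\Gamma$ by Fact~\ref{fact:tree}(a). Likewise, if $q\ne s$, every edge of the $s$-$q$ path in $T_0$ defines a cut that separates $s$ from $y_B$, and hence from $b$. So $\lambda_F(s,q)\ge\ell-\Gamma$. Any $p$-$q$ cut separates one of the pairs $(p,b)$, $(b,s)$, $(s,q)$. Therefore $\lambda_F(p,q)\ge\ell-\Gamma$.
\end{proof}

\begin{lemma}\label{lem:accurate}
With probability at least $1-n^{-c}/2$, $\textsc{Tree}(G,V(G),L)$ is $14\mu nL$-accurate for $G$.
\end{lemma}
\begin{proof}
The calls at any one depth have disjoint terminal sets, so \textsc{Split} runs at most $nL$ times. By~\eqref{eq:quiet}, all runs are quiet except with probability $n^{-c}/10$. By Lemma~\ref{lem:progress}, the expected number of pairs of terminals that are still together after $L$ levels is at most $n^2(9/10)^L\le n^{-c}/4$. We may thus assume that all runs are quiet and that every leaf of the recursion has one terminal.

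We show by induction that a call with parameter $d$ returns a $14\mu nd$-accurate tree. This is trivial at a leaf. Otherwise put $F=H^\omega$ and $\Gamma=14\mu n(d-1)$. Every cut has values within $3\mu n$ in $F$ and $H$, and therefore within $4\mu n$ in $F_i$ and $H_i$. By induction $T_i$ is $\Gamma$-accurate for $H_i$, so it is $(\Gamma+8\mu n)$-accurate for $F_i$ by Fact~\ref{fact:tree}(b). By Lemma~\ref{lem:combine}, the combined tree is $(\Gamma+8\mu n)$-accurate for $F$. It is then $(\Gamma+14\mu n)$-accurate for $H$, again by Fact~\ref{fact:tree}(b).
\end{proof}

Except with probability $2n\theta\le n^{-c}/2$, we also have $|w_T(e)-G(C_e)|\le\mu n$ for all $e$. Let $e$ be a lightest edge of the $s$-$t$ path, and let $e'$ be the edge given by Fact~\ref{fact:tree}(a). Then
\[
\lambda_G(s,t)\le G(C_e)\le w_T(e)+\mu n\le w_T(e')+\mu n\le\lambda_G(s,t)+14\mu nL+2\mu n .
\]
Since $\mu nL=O(n\log^3n/\eps)$, both error bounds of Theorem~\ref{thm:main} follow.

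\subsection{Privacy}

\begin{lemma}
$\textsc{Tree}(H,U,d)$ is $10\alpha d$-DP, and Algorithm~\ref{alg:final} is $\eps$-DP.
\end{lemma}
\begin{proof}
We use induction on $d$; the base cases ignore the weights. By Lemma~\ref{lem:splitprivacy}, the transcript costs $10\alpha$. Given the transcript, the recursive calls are independent. On neighboring graphs only one of them has a different input, and it costs $10\alpha(d-1)$. Combining is post-processing, which proves the first claim.

The unweighted tree therefore costs $10\alpha L=\eps/2$. Given the tree, the $n-1$ values $G(C_e)$ change by less than $n$ in $\ell_1$, so the weights cost another $\eps/2$.
\end{proof}

\subsection{Runtime}\label{sec:runtime}

We use the following non-private result. Accordingly, $\tO$ in time bounds hides factors polylogarithmic in $n$ and in the largest integer weight that occurs.

\begin{theorem}[{\cite[Theorem 1.3]{AKL22}}]\label{thm:exact}
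There is a Monte Carlo algorithm that computes an exact GH-tree of a $k$-vertex graph with integer weights at most $W$ in time $k^2\,\mathrm{polylog}(kW)$.
\end{theorem}

A run of \textsc{Split} on $k$ vertices needs three exact GH-trees and $\tO(k^2)$ further time. The trees of $H$ and $H^+$ give $g$. The third tree is for the graph in which a set $S\not\ni s$ has value $kH^\omega(S)+|S|$, obtained by multiplying the weights by $k$ and adding $1$ to each edge at $s$. Its unique Min-$x$-$s$-Cut is $M_{H^\omega}(x)$, so the parts can be read off the tree.

Each part creates two new vertices and one edge of the final tree. The instances at any one depth thus have at most $3n$ vertices in total, and at most $n$ each, so their squared sizes sum to at most $3n^2$. There are $L=O(\log n)$ depths. Finally, in a depth-first order of $T$ each $C_e$ can be taken to be an interval, so two-dimensional prefix sums give all the values $G(C_e)$ with $O(n^2)$ operations. The total time is $\tO(n^2)$, which completes the proof of Theorem~\ref{thm:main}.\qed

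\paragraph{Errors of the Subroutine.}
Our privacy proof, like that of~\cite{ACD25}, assumes that the non-private minimum cut computations are exact. If the errors of Theorem~\ref{thm:exact} are counted, one can take majority votes on $g$ and $\cB$ over $O(\log(n/\delta))$ runs. This gives an output within total variation distance $\delta$ of the $\eps$-DP output, in time $\tO(n^2\log(1/\delta))$. With a deterministic subroutine the issue does not arise. The algorithm of~\cite{GH61} gives polynomial time, and that of~\cite{AKL25} gives time $n^{2+o(1)}$ for polynomially bounded weights.

\section{Discussion on Open Problems}

Our error is a factor $\log^3n$ above the $O(n/\eps)$ bound for a single pair. One logarithm comes from the size of the noise, one from dividing the privacy budget among the levels, and one from summing the error over the levels. Can a whole GH-tree be released with error $O(n/\eps)$?

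A second question is not about privacy. Is there a zero-error algorithm that computes a GH-tree of a weighted graph in time $\tO(n^2)$? It would remove the convention on exact subroutines from both the proof of~\cite{ACD25} and this one.

\end{document}
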